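# A short proof of Caspers' weak amenability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caspers proved that a coamenable locally compact quantum group is weakly amenable if its Fourier algebra contains a net of positive, scaling invariant multipliers that is bounded in the completely bounded norm and is an approximate identity for $C_0(\mathbb G)$. We give a one-page proof that uses only the basic properties of the multiplicative unitary and a finite-rank cut-off. Scaling invariance is not needed. The same argument characterises, for every locally compact quantum group, the bounded nets of multipliers that converge strongly to the identity.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group. Its Fourier algebra $A(\mathbb G)\subseteq C_0(\mathbb G)$ is a copy of $L^1(\widehat{\mathbb G})$, from which it takes its norm $\|\cdot\|_A$ and its positive cone $A(\mathbb G)^+$. We write $\|\cdot\|_\infty$ for the operator norm.

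A (left) *multiplier* is an element $b\in L^\infty(\mathbb G)$ with $bA(\mathbb G)\subseteq A(\mathbb G)$. The norm and the completely bounded norm of $c\mapsto bc$ are denoted by $\|b\|_{MA}\le\|b\|_{cb}$. The multiplier is *positive* if $bA(\mathbb G)^+\subseteq A(\mathbb G)^+$. Every element of $A(\mathbb G)^+$ is a positive multiplier.

The Cowling–Haagerup constant $\Lambda(\mathbb G)$ is the infimum of all $C$ such that $A(\mathbb G)$ has a left approximate identity $(b_i)$ with $\|b_i\|_{cb}\le C$. If $\Lambda(\mathbb G)<\infty$, then $\mathbb G$ is *weakly amenable*.

> **Caspers' theorem** [3, Theorems 1 and 3.5]. *Let $\mathbb G$ be coamenable. Let $(b_i)$ be a net in $A(\mathbb G)$ of positive multipliers that are invariant under the scaling group. Suppose that $\sup_i\|b_i\|_{cb}<\infty$ and $\|b_ic-c\|_\infty\to0$ for all $c\in C_0(\mathbb G)$. Then $\|b_ic-c\|_A\to0$ for all $c\in A(\mathbb G)$. Hence $\Lambda(\mathbb G)\le\limsup_i\|b_i\|_{cb}$.*

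### Results

**Theorem 1.** *Let $\mathbb G$ be any locally compact quantum group, and let $(b_i)$ be a net of multipliers with $\sup_i\|b_i\|_{MA}<\infty$. Then $\|b_ic-c\|_A\to0$ for all $c\in A(\mathbb G)$ if and only if, for every $c\in A(\mathbb G)^+$,*

*(i) $b_ic\to c$ $\sigma$-weakly in $L^\infty(\mathbb G)$, and*

*(ii) $\limsup_i\|b_ic\|_A\le\|c\|_A$.*

**Corollary 2.** *Let $\mathbb G$ be coamenable. Let $(b_i)$ be a net of positive multipliers with $\sup_i\|b_i\|_{MA}<\infty$ and $\|b_ic-c\|_\infty\to0$ for all $c\in C_0(\mathbb G)$. Then $\|b_ic-c\|_A\to0$ for all $c\in A(\mathbb G)$. If the $b_i$ lie in $A(\mathbb G)$, then $\Lambda(\mathbb G)\le\liminf_i\|b_i\|_{cb}$.*

Corollary 2 contains Caspers' theorem, including the convergence of the given net and the bound on the constant.

### Previous work

I know of three routes to Caspers' theorem or to its last assertion.

1. **Caspers' proof** [3], modelled on De Cannière and Haagerup [5], constructs approximate square roots of positive functionals and compares them in $L^2$. It uses the dual Haar weight, Tomita–Takesaki theory, Terp's interpolation results and eight lemmas. The modular theory is the reason for assuming scaling invariance, and the question whether this assumption is necessary is left open at the end of [3, §3].

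2. **Runde and Viselter** [10, Theorem 4.2] extended a theorem of Granirer and Leinert [7] to quantum groups. If $\mu_i\to\mu$ weak* in $C_0^u(\mathbb G)^*$ and $\|\mu_i\|\to\|\mu\|$, then $\|\mu_i*\omega-\mu*\omega\|\to0$ for all $\omega\in L^1(\mathbb G)$. Applied to $\widehat{\mathbb G}$ and combined with the density of products in $A(\mathbb G)$, this yields Theorem 1 and hence Caspers' theorem. It is the shortest earlier route to the full statement that I know. Their proof first cuts the functionals down by an approximate unit of the C\*-algebra. It then applies a separate continuity lemma to the cut-down functionals, which rests on the multiplicative unitary being a multiplier of $C_0^u(\mathbb G)\otimes K(L^2(\mathbb G))$.

3. **Daws, Krajczok and Voigt** [4, §5] proved that $\mathbb G$ is weakly amenable whenever a $\|\cdot\|_{cb}$-bounded net in $A(\mathbb G)$ tends to $1$ in the weak* topology of the completely bounded multipliers. This gives the last assertion of Caspers' theorem without positivity or coamenability. They smooth the net and then pass from a weak approximate identity to a norm one, so they do not obtain convergence of the given net.

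### What is new

The contribution is the proof. We extend the convolution products from $L^\infty(\widehat{\mathbb G})$ to all of $B(L^2(\mathbb G))$. A one-line identity shows that the extensions converge on finite-rank operators, and on $B(L^2(\mathbb G))$ this forces norm convergence.

Compared with [10], one finite-rank cut-off replaces both the approximate-unit step and the continuity lemma. No multiplier algebra or C\*-tensor product occurs. The proof also uses no weights, modular theory or operator space theory, and none of the results listed above.

The individual ingredients have precedents. Lemma 3 is a case of the Kadec–Klee property of the trace class [6, 1]. The fact that the extended convolution sends compact operators into the reduced C\*-algebra appears in Hu, Neufang and Ruan [8]. Computing norms with the counit is Caspers' idea [3, Lemma 3.4]. We prove everything we use of these.

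## 2. Standard facts

Let $H=L^2(\mathbb G)$ and $M=L^\infty(\widehat{\mathbb G})\subseteq B(H)$. Let $W$ be the multiplicative unitary of $\mathbb G$, and let $U=\Sigma W^*\Sigma$ be that of $\widehat{\mathbb G}$, where $\Sigma$ is the flip. Put $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. We use the same symbols for the restrictions to $M$.

We need three facts from the construction of the dual quantum group [9].

**(F1)** $U$ is a unitary in $M\,\bar\otimes\,L^\infty(\mathbb G)$, and the comultiplication $\widehat\Delta:M\to M\,\bar\otimes\,M$ is given by $\widehat\Delta(x)=U^*(1\otimes x)U$.

**(F2)** Give $M_*$ the product $\mu*\nu=(\mu\otimes\nu)\circ\widehat\Delta$. Then $\widehat\lambda(\mu)=(\mu\otimes\mathrm{id})(U)$ defines an injective homomorphism onto a dense subalgebra of $C_0(\mathbb G)$. By definition this subalgebra is $A(\mathbb G)$, with $\|\widehat\lambda(\mu)\|_A=\|\mu\|$ and $A(\mathbb G)^+=\widehat\lambda(M_*^+)$.

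**(F3)** The norm closure $C_0(\widehat{\mathbb G})$ of $\{(\mathrm{id}\otimes\theta)(U):\theta\in B(H)_*\}$ is a C\*-subalgebra of $M$.

As in [3], $\mathbb G$ is *coamenable* if there is a state $\varepsilon$ on $C_0(\mathbb G)$ with $(\varepsilon\otimes\mathrm{id})(W)=1$. Taking adjoints, this condition reads

$$\varepsilon(\widehat\lambda(\mu))=\mu(1)\qquad(\mu\in M_*).\tag{1}$$

## 3. The proof

**Lemma 3.** *Let $\rho$ be a normal state on $B(H)$. Let $(\rho_i)$ be a net in $B(H)^*$ with $\limsup_i\|\rho_i\|\le1$ and $\rho_i(k)\to\rho(k)$ for every finite-rank operator $k$. Then $\|\rho_i-\rho\|\to0$.*

*Proof.* Let $p$ be a finite-rank projection and let $\sigma\in B(H)^*$. If $y$ is a contraction with $py=0$ or $yp=0$, the C\*-identity gives $\|\alpha p+\beta y\|^2\le|\alpha|^2+|\beta|^2$ for all scalars $\alpha,\beta$. Applying $\sigma$ with $\alpha=\overline{\sigma(p)}$ and $\beta=\overline{\sigma(y)}$ gives $|\sigma(p)|^2+|\sigma(y)|^2\le\|\sigma\|^2$. Since $x-pxp=(1-p)x+px(1-p)$, it follows that

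$$|\sigma(x)-\sigma(pxp)|\le2\big(\|\sigma\|^2-|\sigma(p)|^2\big)^{1/2}\qquad(\|x\|\le1).$$

Apply this to $\rho_i$ and to $\rho$. On the finite-dimensional space $pB(H)p$ we have $\rho_i\to\rho$ in norm, so

$$\limsup_i\|\rho_i-\rho\|\le4\big(1-\rho(p)^2\big)^{1/2}.$$

Since $\rho$ is normal, the right side tends to $0$ as $p\uparrow1$. ∎

**Proof of Theorem 1.** The conditions are necessary because $\|\cdot\|_\infty\le\|\cdot\|_A$.

Assume (i) and (ii). Fix a normal state $\mu$ on $M$ and a unit vector $\xi\in H$. Put $c=\widehat\lambda(\mu)$ and $u=\widehat\lambda(\omega_\xi)$, and define $\mu_i\in M_*$ by $\widehat\lambda(\mu_i)=b_ic$. The net $(\mu_i)$ is bounded, and $\limsup_i\|\mu_i\|\le1$ by (ii).

*Step 1: $\mu_i\to\mu$ pointwise on $C_0(\widehat{\mathbb G})$.* If $a=(\mathrm{id}\otimes\theta)(U)$ with $\theta\in B(H)_*$, then by (i),

$$\mu_i(a)=\theta(b_ic)\longrightarrow\theta(c)=\mu(a).$$

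Such elements $a$ are dense in $C_0(\widehat{\mathbb G})$, and $(\mu_i)$ is bounded.

*Step 2: $\|b_icu-cu\|_A\to0$.* Define a normal unital positive contraction

$$\Psi:B(H)\to M,\qquad\Psi(x)=(\mathrm{id}\otimes\omega_\xi)\big(U^*(1\otimes x)U\big).$$

For $\eta\in H$ let $S_\eta:H\to H\otimes H$ be the map $\zeta\mapsto\zeta\otimes\eta$. If $e$ is the projection onto the span of a unit vector $\eta$, then $1\otimes e=S_\eta S_\eta^*$. Hence

$$\Psi(e)=S_\xi^*U^*S_\eta\,S_\eta^*US_\xi=a^*a,\qquad\text{where }a=S_\eta^*US_\xi=(\mathrm{id}\otimes\omega_{\xi,\eta})(U).$$

Rank-one projections span the finite-rank operators, so by (F3) the map $\Psi$ sends every finite-rank operator into $C_0(\widehat{\mathbb G})$. By Step 1, Lemma 3 applies to $\rho_i=\mu_i\circ\Psi$ and $\rho=\mu\circ\Psi$. By (F1), the restrictions of these functionals to $M$ are $\mu_i*\omega_\xi$ and $\mu*\omega_\xi$. Therefore

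$$\|b_icu-cu\|_A=\|\mu_i*\omega_\xi-\mu*\omega_\xi\|\le\|\rho_i-\rho\|\longrightarrow0.$$

*Step 3: the products $cu$ span a dense subspace of $A(\mathbb G)$.* Suppose that $x\in M$ satisfies $(\mu\otimes\omega_\xi)(\widehat\Delta(x))=0$ for all normal states $\mu$ and unit vectors $\xi$. By polarisation $U^*(1\otimes x)U=0$, so $x=0$. Density follows from the Hahn–Banach theorem.

Since $\sup_i\|b_i\|_{MA}<\infty$, the convergence in Step 2 extends to all of $A(\mathbb G)$. ∎

**Proof of Corollary 2.** Condition (i) holds because norm convergence implies $\sigma$-weak convergence. By (1), the norm $\|\cdot\|_A$ agrees with $\varepsilon$ on $A(\mathbb G)^+$. If $c\in A(\mathbb G)^+$, then $b_ic\in A(\mathbb G)^+$, so

$$\|b_ic\|_A=\varepsilon(b_ic)\longrightarrow\varepsilon(c)=\|c\|_A.$$

Thus (ii) holds, and Theorem 1 gives the convergence.

If the $b_i$ lie in $A(\mathbb G)$ and $C>\liminf_i\|b_i\|_{cb}$, then the $b_i$ with $\|b_i\|_{cb}\le C$ form a subnet. This subnet is a left approximate identity, so $\Lambda(\mathbb G)\le C$. ∎

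This completes the proof of Caspers' theorem.

## 4. Complements

Nothing in this section is needed above. We first examine two remaining hypotheses of Corollary 2.

Any bounded functional $\varepsilon$ on $C_0(\mathbb G)$ satisfying (1) is a character, and hence a state. Indeed, it is nonzero, and it is multiplicative on the dense subalgebra $A(\mathbb G)$ because $(\mu*\nu)(1)=\mu(1)\nu(1)$.

**Proposition 4.** *The hypothesis $\sup_i\|b_i\|_{MA}<\infty$ can be omitted from Corollary 2.*

*Proof.* Let $b$ be a positive multiplier. By density, $bC_0(\mathbb G)\subseteq C_0(\mathbb G)$. If $(e_j)$ is an approximate unit of $C_0(\mathbb G)$ and $c\in C_0(\mathbb G)$, then $\varepsilon(bc)=\lim_j\varepsilon(be_j)\varepsilon(c)$. So $\varepsilon(bc)=0$ whenever $\varepsilon(c)=0$.

Fix $c_0\in A(\mathbb G)^+$ with $\varepsilon(c_0)=1$. Applying the last observation to $c-\varepsilon(c)c_0$ gives $\varepsilon(bc)=\varepsilon(bc_0)\varepsilon(c)$. For $c\in A(\mathbb G)^+$ this says

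$$\|bc\|_A=\varepsilon(bc_0)\|c\|_A.$$

The Jordan decompositions of the real and imaginary parts of a normal functional now give $\|b\|_{MA}\le2\varepsilon(bc_0)$. Since $\varepsilon(b_ic_0)\to1$, a tail of the net $(b_i)$ is bounded, and Corollary 2 applies to that tail. ∎

**Proposition 5.** *If $\mathbb G$ is not coamenable, there are positive multipliers $b_n$ with $\|b_n\|_{cb}\le2$ and $\|b_n-1\|_\infty\to0$ such that $\|b_nc-c\|_A=\|c\|_A$ for all $n$ and all $c\in A(\mathbb G)^+$. Thus the convergence assertion of Corollary 2 characterises coamenability.*

*Proof.* Let $K=\{\widehat\lambda(\mu):\mu\text{ a normal state on }M\}$. This is a convex subset of the closed unit ball of $C_0(\mathbb G)$.

Suppose that $K$ misses the open unit ball. By Hahn–Banach separation there is a functional $\varepsilon$ of norm one with $\operatorname{Re}\varepsilon\ge1$ on $K$. Then $\varepsilon=1$ on $K$, so (1) holds by linearity and $\mathbb G$ is coamenable, a contradiction.

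Hence some $v\in K$ has $\|v\|_\infty<1$. Put $b_n=1+v^n$. Since $v^n\in K$, the multiplier $b_n$ is positive and $\|b_n\|_{cb}\le1+\|v^n\|_A=2$. Also $\|b_n-1\|_\infty\le\|v\|_\infty^n\to0$. Finally, $\|\cdot\|_A$ is multiplicative on $A(\mathbb G)^+$, so $\|b_nc-c\|_A=\|v^nc\|_A=\|c\|_A$ for $c\in A(\mathbb G)^+$. ∎

**Remark 6 (positive elements).** The introduction of [3] speaks of positive *elements* of $A(\mathbb G)$, whereas [3, Theorem 3.5] speaks of positive *multipliers*. Corollary 2 covers both. For positive elements there is also a familiar direct estimate (compare [2, Theorem 3.1]). If $b=\widehat\lambda(\omega_\zeta)$ and $u=\widehat\lambda(\omega_\xi)$ for unit vectors $\zeta,\xi$, then (F1) gives

$$\|bu-u\|_A\le2\,\|U(\zeta\otimes\xi)-\zeta\otimes\xi\|=2\big(2-2\operatorname{Re}\langle b\xi,\xi\rangle\big)^{1/2}.$$

This estimate requires $b$ itself to come from a state, so it does not give the statement for positive multipliers.

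**Remark 7 (multipliers outside $A(\mathbb G)$).** The bound $\Lambda(\mathbb G)\le\liminf_i\|b_i\|_{cb}$ in Corollary 2 remains true if each $b_i$ only lies in the $\|\cdot\|_{cb}$-closure of $A(\mathbb G)$. Choose $a_{i,n}\in A(\mathbb G)$ with $\|a_{i,n}-b_i\|_{cb}<1/n$. Then

$$\|a_{i,n}c-c\|_A\le\|b_ic-c\|_A+\tfrac1n\|c\|_A,\qquad\|a_{i,n}\|_{cb}\le\|b_i\|_{cb}+\tfrac1n,$$

and the net $(a_{i,n})$ with the product order gives the bound. This is the form of the criterion needed for the application to $SU_q(1,1)_{\rm ext}$ in [3, §7]. The special-function analysis that verifies the hypotheses for that example is not reproved here.
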